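\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Spunnormal form without product regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Walsh proved that an incompressible surface in a cusped hyperbolic 3-manifold, other than a virtual fiber, has a spunnormal representative in every ideal triangulation with essential edges. We give a short proof that uses no characteristic submanifold theory. If normalization goes on forever, then what survives of the surface spirals around a closed normal surface. Finite genus forces this closed surface to have Euler characteristic zero, and atoroidality then forces the original surface to be a fiber. The proof also covers semi-fibers.
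\end{abstract}

\section{Definitions and background}

Kneser's procedure normalizes a closed incompressible surface by removing intersections with the edges of a triangulation. It stops because there are only finitely many to remove. A surface with boundary, once spun into the cusps of an ideal triangulation, meets the edges infinitely often. Walsh \cite{Wal}, developing ideas of W.~Thurston, showed that it can still be normalized if the edges are essential and the surface is not a virtual fiber. We reprove this by supposing that the procedure never stops and examining what it leaves behind.

We use the definitions of \cite{Wal} and work in the PL category. Throughout, $M$ is a compact connected 3-manifold, not necessarily orientable, whose boundary is a non-empty union of tori, and $\Gamma=\pi_1(M)$.

\begin{definition}
An \emph{ideal triangulation} is a map $\mathcal T:M\to N$ onto a space made from finitely many tetrahedra by pairing their faces. It collapses each boundary torus to a vertex and identifies the interior of $M$ with $\dot N=N\setminus N^{(0)}$. It has \emph{essential edges} if, in the universal cover of $\dot N$, every edge joins two different ideal vertices.
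\end{definition}

The ideal vertices of the universal cover correspond to the components of $\partial\widetilde M$, so this says that no edge is homotopic into the boundary. Each vertex of $N$ has a punctured cone neighborhood $T_i\times[0,\infty)$, called an \emph{end}, which every simplex meets in a union of vertical rays. For $r\geq0$, let $N_r$ be $\dot N$ with the sets $T_i\times(r,\infty)$ removed. A homeomorphism $\phi_{\mathcal T}:N_0\to M$ is fixed.

A \emph{normal disk} in a tetrahedron is a properly embedded disk whose boundary crosses at least one edge and crosses no edge twice. It is a \emph{triangle} if it cuts off one vertex, and a \emph{quadrilateral} if it separates two vertices from the other two.

\begin{definition}
Suppose a compact surface is mapped to $N$ so that its interior embeds in $\dot N$ and its boundary goes to the vertices. The image is \emph{spunnormal} if it meets each tetrahedron, away from the vertices, in normal triangles and finitely many normal quadrilaterals.
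\end{definition}

We call $M$ \emph{atoroidal} if every $\Z^2$ in $\Gamma$ is conjugate into a boundary subgroup, and $M$ is neither a disk bundle over the circle nor an $I$-bundle over the torus or Klein bottle. We call it \emph{acylindrical} if it has no essential annulus. An irreducible atoroidal $M$ has incompressible boundary. In such a manifold, a properly embedded two-sided surface $S$ is \emph{incompressible} if each component has $\chi\leq0$ and has no compressing or boundary-compressing disk. By the loop theorem each component is then $\pi_1$-injective. So no component lies in a ball, and the curves of $\partial S$ are essential in $\partial M$.

A \emph{fiber} is a fiber, possibly disconnected, of a fibration of $M$ over the circle. An embedded \emph{virtual fiber} is either a fiber or a \emph{semi-fiber}, that is, a generic fiber of a fibration over an interval with mirrored endpoints.

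\begin{theorem}\label{main}
Suppose that $M$ is irreducible, atoroidal and acylindrical, and that the ideal triangulation $\mathcal T:M\to N$ has essential edges. If a properly embedded, two-sided, incompressible surface $S\subset M$ is not a fiber, then $S$ is properly isotopic to $\phi_{\mathcal T}(\Sigma\cap N_0)$ for some spunnormal surface $\Sigma$ in $N$.
\end{theorem}

This contains the main theorem of \cite{Wal}, which excludes semi-fibers as well. Fibers must be excluded, by Kang's example in the figure-eight knot complement \cite{Kan}. Kang and Rubinstein have since studied spinning in 1-efficient triangulations \cite{KR1} and in toroidal manifolds \cite{KR2}.

The plan of spinning $S$ and then applying Kneser's moves is that of Thurston and Walsh. The difference lies in the proof that the moves stop. Walsh extracts long rectangles from immersed canceling disks of minimal complexity, and bounds their length by iterating maximal $I$-bundles, following Li \cite{Li}. We need neither step. In their place we use the fact that a surface spiraling onto a closed surface of negative Euler characteristic has infinite genus, which is familiar from depth one foliations.

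The idea of normalizing infinitely often and keeping the part that stabilizes is due to Brittenham \cite{Bri} for laminations, and was developed by Gabai \cite{Gab}. Tillmann \cite{Til} remarks on its relevance to ideal triangulations. Our cocycle $s$ is a version of the shifts used to describe spunnormal surfaces in \cite{Til,DG}, and our surface $\partial W$ resembles Segerman's horo-normal surface \cite{Seg}. The dual tree is standard; see \cite{Sha}. We rely only on classical results, for which we refer to \cite{Hem}.

From now on $M$, $\mathcal T$ and $S$ are as in Theorem \ref{main}, except that $S$ may be a fiber. We identify $M$ with $N_0$ by $\phi_{\mathcal T}$.

\section{The dual tree}

This section gives the criterion by which we will recognize a fiber. Call the components of the preimage of $S$ in $\widetilde M$ \emph{sheets}. Each sheet separates $\widetilde M$. So the sheets are the edges of a tree $X$ whose vertices are the complementary regions, and $\Gamma$ acts on $X$.

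\begin{lemma}\label{line}
Let $c$ be a plane of $\partial\widetilde M$ that meets a sheet. The lines in which $c$ meets sheets all lie on different sheets. These sheets form a line $A_c$ in $X$, along which some element of $\Gamma$ translates non-trivially.
\end{lemma}

\begin{proof}
The lines form a bi-infinite sequence. The stabilizer of $c$ acts on this sequence by shifts, not all trivial, and some $\lambda\neq1$ preserves every line. So only the first assertion needs proof.

Suppose a sheet $H$ contains two of the lines. Then $\lambda$ is a deck transformation of $H$ preserving two boundary components. This is impossible in the universal cover of a surface with $\chi<0$, so $H$ covers an annulus or a M\"obius band. An annulus is excluded because $M$ is acylindrical. The core of a M\"obius band would exchange the two lines, and hence stabilize $c$, but a shift cannot exchange two lines.
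\end{proof}

We will use Stallings' \emph{product theorem} \cite[Theorem 10.2]{Hem}: if $V$ is a compact irreducible 3-manifold, $R\subset\partial V$ is a compact connected surface with $\chi(R)\leq 0$, and $\pi_1(R)\to\pi_1(V)$ is an isomorphism, then $(V,R)\cong(R\times I,R\times\{1\})$.

\begin{lemma}\label{fiber}
If $\partial S\neq\emptyset$ and $\Gamma$ fixes an end $\xi$ of $X$, then $S$ is a fiber.
\end{lemma}

\begin{proof}
Direct every edge of $X$ toward $\xi$. This is $\Gamma$-invariant, so it gives $S$ a transverse orientation. A translation fixes only the two ends of its axis, so each $A_c$ has $\xi$ as an end and is coherently directed.

Let $V$ be a component of $M$ cut along $S$. Each vertex of $X$ has exactly one outgoing edge. Hence exactly one copy $R\subset\partial V$ of a component of $S$ points outward, and its preimage in the universal cover of $V$ is connected. Thus $\pi_1(R)\to\pi_1(V)$ is an isomorphism, and $V=R\times I$ with $R=R\times\{1\}$.

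Suppose $V$ is adjacent to a component of $S$ with boundary. As the lines $A_c$ are coherently directed, each annulus of $V\cap\partial M$ has exactly one boundary circle on $R$. We may therefore take these annuli to be $\partial R\times I$. What remains of $\partial V$ is $R\times\{0\}$, which must be a single inward-pointing copy of a component of $S$. So $V$ is a product between two components of $S$ with boundary, and the same applies to its neighbors. Since $M$ is connected, these products are stacked in a cycle and fill $M$. Hence $S$ is a fiber.
\end{proof}

\section{Normalization}\label{normalization}

For a surface in $\dot N$ transverse to the triangulation, a \emph{corner} is a point of intersection with an edge. A \emph{piece} is a component of its intersection with a tetrahedron, taken before the faces are identified.

\medskip\noindent\textbf{Step 1: Spin.}
For each torus $T_i$ that meets $S$, choose a fibration $f_i:T_i\to\R/\Z$ with $f_i^{-1}(0)=S\cap T_i$. Attach to $S$ the half-open annuli
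\[
\{(x,t)\in T_i\times[0,\infty): t\equiv f_i(x) \bmod 1\},
\]
and call the result $S^+$. The vertices of these ends, and their lifts, are called \emph{spun}. Over a triangle of $T_i$ the annuli are the graphs of the real-valued lifts of $f_i$. So, after a compactly supported perturbation to general position, all but finitely many pieces are normal triangles.

In the lifted end at a spun vertex $c$, the surface consists of the half-planes $t=\tilde f_i(x)+n$ for $n\in\Z$. By Lemma \ref{line} these lie on different sheets $H_n(c)$, which are the successive edges of $A_c$. Let $\xi(c)$ be the end of $X$ that they approach as $n\to+\infty$. Then $\xi(gc)=g\xi(c)$ for $g\in\Gamma$. Moreover:
\begin{itemize}
\item[$(*)$] Near a spun vertex $c$, a lifted edge crosses the sheets $H_n(c)$ with $n$ large, once each and in order, and no others. Near any other vertex it crosses no sheets.
\end{itemize}
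In particular, a sheet has only finitely many corners on any one edge. The remaining steps are compactly supported ambient isotopies of $\dot N$. Their lifts carry the sheets along and preserve $(*)$.

\medskip\noindent\textbf{Step 2: Make every piece a disk with corners.}
If the surface meets a face in a circle, let $D$ be the disk in the face bounded by an innermost one. If there are no such circles but some piece is not a disk, consider the boundary curves of the non-disk pieces in its tetrahedron. Choose one that is innermost on the boundary of the tetrahedron. Push the disk it bounds into the tetrahedron, past any disk pieces, to get a disk $D$ meeting the surface exactly in $\partial D$.

In both cases $\partial D$ bounds a disk $D'$ in the surface, and $D\cup D'$ bounds a ball. The interior of the ball misses the surface, because no component lies in a ball. Isotope $D'$ across the ball to $D$, and in the first case slightly off the face. The first kind of move lowers the number of circles in faces. The second creates no such circles and lowers the number of boundary curves of non-disk pieces. Both numbers are finite, so this step ends.

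\medskip\noindent\textbf{Step 3: Cancel corners.}
A piece $P$ that is not normal now has two corners $x,y$ on one edge of its tetrahedron. Take them to be consecutive among the corners of $P$. The segment $[x,y]$ and an arc in $P$ bound a disk $E$ which otherwise misses $P$ and the boundary of the tetrahedron. Choose $E$ to meet no other piece in a circle, so that every piece meeting $E$ has a corner in $[x,y]$. By an isotopy supported near $E$, push the arc, and everything in front of it, across the edge. This deletes the corners in $[x,y]$ and creates none.

\medskip
Let $\Sigma_0$ be the result of Steps 1 and 2. If $\Sigma_k$ has non-normal pieces, apply Step 3 to \emph{one that has been present longest}, then apply Step 2, and call the result $\Sigma_{k+1}$. These rounds have the following properties.
\begin{itemize}
\item[(a)] Each round deletes a finite, non-zero number of corners, creates none, and keeps the others fixed.
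\item[(b)] A piece of $\Sigma_k$ is still a piece of $\Sigma_{k+1}$ unless one of its corners is deleted.
\item[(c)] Every non-normal piece eventually loses a corner.
\end{itemize}
For (b), note that a move of Step 2 either leaves a disk with corners alone or discards it whole. For (c), note that only finitely many non-normal pieces are at least as old as a given one, and each round destroys one of them for as long as it lasts.

\section{Finiteness}

\begin{theorem}\label{finite}
If the sequence $\Sigma_0,\Sigma_1,\dots$ is infinite, then $S$ is a fiber.
\end{theorem}

Until this is proved, assume that the sequence is infinite. Call a corner or piece \emph{permanent} if it belongs to $\Sigma_k$ for all large $k$, and let $\Lambda$ be the union of the permanent pieces.

Consider a permanent corner $x$ and a tetrahedron $\Delta$ containing it, in the universal cover. The sheet through $x$ has finitely many corners in $\Delta$, so after some round no more of them are deleted. From then on the piece at $x$ in $\Delta$ does not change, by (b), and it is normal, by (c). Thus $\Lambda$ is a surface without boundary, possibly empty, which is made of normal disks and contains every permanent corner. Any finite set of its pieces lies in a single $\Sigma_k$.

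Call an edge \emph{lost} if infinitely many of its corners are deleted. By (a), some edge of $N$ is lost.

\begin{lemma}\label{lost}
A lost edge has no permanent corner. The endpoints $c,c'$ of any lift of it are both spun, and $\xi(c)=\xi(c')$.
\end{lemma}

\begin{proof}
Let $e$ be the lift. Each round is stationary near $c$ and $c'$, so it preserves the parity of the number of corners of each sheet on $e$. If $e$ had a permanent corner $x$, the same would hold on each half of $e\setminus x$, for every sheet not containing $x$. But by $(*)$, all but finitely many corners on a half are the only corner of their sheet on that half. These could never be deleted, so $e$ would not be lost.

Hence every sheet eventually misses $e$, and so met it an even number of times to begin with. Since $e$ had infinitely many corners, one endpoint, say $c$, is spun. For large $n$, the sheet $H_n(c)$ must cross $e$ a second time, and by $(*)$ it can do so only near $c'$. So $c'$ is spun, and the rays in $X$ defining $\xi(c)$ and $\xi(c')$ share infinitely many edges.
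\end{proof}

\begin{lemma}\label{stack}
Every spun vertex $c$ of a tetrahedron $\Delta$ lies in a subsimplex $\sigma$, possibly $c$ itself, all of whose edges are lost, and with the following property. Either $\sigma=\Delta$, or $\Lambda$ contains an infinite sequence of parallel disks cutting off $\sigma$, whose corners on each edge leaving $\sigma$ are consecutive and run out to $\sigma$.
\end{lemma}

\begin{proof}
An edge with a spun endpoint and no permanent corner is lost. So if $\Lambda$ misses $\Delta$, the three edges at $c$ are lost. Then all four vertices are spun and all six edges are lost, and we take $\sigma=\Delta$.

Otherwise a normal disk of $\Lambda$ meets some edge at $c$. That edge is not lost, so its corners near $c$ are permanent. There are finitely many types of normal disk, and a disk lying between two parallel ones is parallel to them. So, close enough to $c$, these corners belong to a sequence $D_1,D_2,\dots$ of consecutive parallel disks. Let $\sigma$ be spanned by the vertices on the same side of them as $c$.

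Corners do not accumulate inside an edge, so those of the $D_n$ run out to the vertices of $\sigma$, which are therefore spun. A piece of $\Lambda$ meeting $\sigma$ would lie on the $\sigma$ side of every $D_n$. All its corners would then be in $\sigma$, which is impossible for a normal disk. So the edges of $\sigma$ have no permanent corners, and are lost.
\end{proof}

Take the union of the closed lost edges of $N$ with the faces and tetrahedra all of whose edges are lost. Let $B$ be a component of this subcomplex, and let $W$ be a regular neighborhood of $B$ in $N$. An edge leaving one of the simplices $\sigma$ above has permanent corners and is not lost. So $B$ meets each tetrahedron in a disjoint union of such simplices. Thus $\partial W$ is a closed two-sided normal surface, possibly empty, with one disk cutting off each $\sigma\neq\Delta$ that lies in $B$. The next lemma is the main point of the proof.

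\begin{lemma}\label{torus}
Each component $F$ of $\partial W$ is a torus or Klein bottle, and the image of $\pi_1(F)$ in $\Gamma$ has a non-zero homomorphism to $\Z$.
\end{lemma}

\begin{proof}
Each vertex $v$ of $F$ lies on a half-edge running into a vertex of $B$. Number the permanent corners on this half-edge $v_1,v_2,\dots$ toward $B$. By Lemma \ref{stack}, a disk of $F$ with vertices $u,v,\dots$ has parallel copies in $\Lambda$ with corners $u_{n+a},v_{n+b},\dots$ for all large $n$, where $a,b,\dots$ are constants. For its side from $u$ to $v$, put $s(uv)=b-a$. This number is determined by the arcs of $\Lambda$ in the face containing that side, so the two disks sharing the side give the same value. The values sum to zero around each disk. Hence $s$ is an integral 1-cocycle on $F$.

Let $\widehat F$ be the associated $\Z$-cover. It has vertices $(v,n)$ for $n\in\Z$, and edges from $(u,n)$ to $(v,n+s(uv))$. Sending $(v,n)$ to $v_n$ embeds the part of $\widehat F$ where $n$ is large into $\Lambda$. Using deck translations, we conclude that \emph{for every compact subsurface of $\widehat F$ and every $m$, some $\Sigma_k$ contains $m$ disjoint copies of it.} But every $\Sigma_k$ is homeomorphic to the interior of $S$.

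If $[s]=0$ in $H^1(F;\Z)$, then $F$ lifts to $\widehat F$, so $S$ has at least $m$ components for every $m$. Therefore $[s]\neq0$, and $\chi(F)\leq0$.

Suppose $\chi(F)<0$, so that $H_1(F;\Z/2)$ has dimension at least $3$. The loops on which $s$ vanishes span a subspace of codimension at most one, which is too large for the intersection form to vanish on it. So two such loops cross an odd number of times. They lift to loops in $\widehat F$, and some pair of lifts also cross an odd number of times. Taking $m$ disjoint copies of this pair gives $\dim H_1(S;\Z/2)\geq m$ for every $m$, which is absurd. Hence $\chi(F)=0$.

Finally, let $\ell$ be an edge loop in $F$, based at $v$, that is trivial in $\Gamma$. For large $n$ there is a parallel path in $\Lambda$ from $v_n$ to $v_{n+s(\ell)}$. Its lift to the universal cover lies in one sheet and has both ends on one half-edge. By $(*)$ the ends coincide, so $s(\ell)=0$. Thus $s$ factors through the image of $\pi_1(F)$ in $\Gamma$.
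\end{proof}

We also need the usual geometric form of atoroidality. It is classical for orientable $M$; Appendix \ref{app} checks it without that assumption.

\begin{lemma}\label{parallel}
An embedded, two-sided, $\pi_1$-injective torus or Klein bottle in the interior of $M$ is parallel to a component of $\partial M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{finite}]
We claim that each component $F$ of $\partial W$ bounds a region $Y_F\subset\dot N$ which is a product neighborhood of an end, a solid torus or a solid Klein bottle. If $F$ is $\pi_1$-injective, this is Lemma \ref{parallel}. If not, $F$ has a compressing disk. Its boundary cannot split $F$ into two M\"obius bands, since the image of $\pi_1(F)$ would then be generated by elements of finite order, contrary to Lemma \ref{torus}. So compression gives a sphere, which bounds a ball. By Lemma \ref{torus} again, $F$ does not lie in this ball. Hence $F$ bounds the ball with a 1-handle attached, proving the claim.

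The connected manifold $\dot W=W\cap\dot N$ contains an entire edge. This edge is non-compact and essential, so it does not lie in $Y_F$. Thus $Y_F$ and $\dot W$ are on opposite sides of $F$, and $\dot N$ is obtained from $\dot W$ by attaching the regions $Y_F$. Each map $\pi_1(F)\to\pi_1(Y_F)$ is onto, so $\pi_1(\dot W)\to\Gamma$ is onto.

It follows that the preimage of $\dot W$ in the universal cover is connected. Hence so is the preimage of $B$, with its ideal vertices included. Any two of these vertices are joined by a chain of lost edges, so by Lemma \ref{lost} they all determine the same end $\xi(c)$ of $X$. Since $\Gamma$ permutes these vertices, it fixes that end. There are spun vertices, so $\partial S\neq\emptyset$, and $S$ is a fiber by Lemma \ref{fiber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $S$ is not a fiber, the sequence stops at some $\Sigma_k$. All its pieces are normal and all but finitely many are triangles, so with the spun vertices added it is spunnormal. Choose $r$ so that the isotopy from $S^+$ to $\Sigma_k$ is supported in $N_r$.

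The cone structure of each end extends a little way into $N_0$. Sliding along its rays gives an isotopy $h_t$ of $N$, starting at the identity and preserving every simplex, with $h_t(N_t)=N_0$. The surface $\Sigma=h_r(\Sigma_k)$ is spunnormal, and $\Sigma\cap N_0$ is properly isotopic to $h_r(S^+\cap N_r)$. The surfaces $h_t(S^+\cap N_t)$, for $0\leq t\leq r$, form a proper isotopy between this and $S$.
\end{proof}

\section{Further directions}

\begin{description}
\item[(1)] The proof of Theorem \ref{finite} gives no estimate for the number of rounds. Can the genus count in Lemma \ref{torus} be made at a finite stage, so as to give a useful bound?
\item[(2)] The procedure of Section \ref{normalization} can also be applied to a fiber. Bryant \cite{Bry} constructs ideal triangulations of once-punctured surface bundles in which the fiber is spunnormal. For a given triangulation, which fibers and which directions of spinning make the procedure stop?
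\end{description}

\appendix
\section{Proof of Lemma \ref{parallel}}\label{app}

Let $F$ be the surface. Cut $M$ along $F$. Continue cutting along two-sided projective planes that are not boundary-parallel in the cut manifold, until none is left. This stops by Kneser--Haken finiteness, and there are no such planes if $M$ is orientable. The resulting components are irreducible.

Choose $A\cong\Z^2$ in $\pi_1(F)$. It preserves a lift $\widetilde F$ of $F$ and, by atoroidality, a plane $c$ of $\partial\widetilde M$. Cut $\widetilde M$ along the lifts of all the cutting surfaces, and let $\widetilde V$ be the region containing $c$. It is the universal cover of one of the components $V$. The group $A$ preserves $\widetilde V$ and the component $Q$ of $\partial\widetilde V$ that faces $\widetilde F$. Since $A$ is infinite, $Q$ is not a sphere, so it is a lift of $F$.

Epstein's projective plane theorem \cite[Theorem 4.12]{Hem} says that $\pi_2(V)$ is generated, as a $\pi_1(V)$-module, by embedded spheres and two-sided projective planes. Hence $\pi_2(\widetilde V)$ is generated by boundary spheres. Capping the boundary spheres of $\widetilde V/A$ with balls therefore gives an aspherical manifold with fundamental group $A$. The inclusions of its boundary tori $c/A$ and $Q/A$ are homotopy equivalences, so these tori are homologous mod $2$. This forces the manifold to be compact with no other boundary.

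Thus $c$ is the only plane of $\partial\widetilde M$ in $\widetilde V$, and all of $\pi_1(V)$ preserves it. If $T$ is the torus covered by $c$, then $\pi_1(T)\to\pi_1(V)$ is an isomorphism. By the product theorem $V=T\times I$, and its other boundary component is $F$. \qed

\end{document}
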